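\documentclass[reqno]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\renewcommand\le{\leqslant}
\renewcommand\ge{\geqslant}
\newcommand\eps{\varepsilon}
\newcommand\la{\lambda}
\newcommand\La{\Lambda}
\newcommand\las{\lambda_*}
\renewcommand\Pr{{\mathbb P}}
\newcommand\E{{\mathbb E}}
\newcommand\Var{{\mathrm{Var}}}
\newcommand\Bin{{\mathrm{Bin}}}
\newcommand\Po{{\mathrm{Po}}}
\newcommand\dto{\overset{\mathrm{d}}{\to}}
\newcommand\op{o_{\mathrm{p}}}
\newcommand\Op{O_{\mathrm{p}}}
\newcommand\cF{\mathcal{F}}
\newcommand\bp{{\mathfrak X}}
\newcommand\pc{p_{\mathrm c}}
\newcommand\muc{\mu_{\mathrm c}}
\newcommand\cm{\chi_*}
\newcommand\cb{\bar\chi}
\newcommand\con{\leftrightarrow}
\newcommand\ncon{\nleftrightarrow}

\begin{document}
\title{Asymptotic normality of the size of the giant high-order component in a random hypergraph}
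\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bollob\'as and Riordan proved that the number of vertices in the giant
component of a random $k$-uniform hypergraph is asymptotically normal
throughout the sparse supercritical regime. We prove asymptotic normality
for the giant $j$-connected component, for every $1\le j<k$, all the way
from the scaling window to the connectivity threshold. This range is best
possible. For $j\ge2$ the result answers a question of Cooley, Kang and Koch;
close to the window, even the first-order size of the giant component
was unknown.
\end{abstract}

\section{Introduction and results}

Fix integers $1\le j<k$, and let $H=H_k(n,p)$ be the random hypergraph on $n$
vertices that includes each $k$-set as an edge independently with
probability $p$. Join two $j$-sets of vertices whenever some edge of $H$
contains both. The components of the resulting graph are the
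\emph{$j$-components} of $H$, and we write $L_i$ for the number of $j$-sets in the
$i$th largest. Our subject is the limiting distribution of $L_1$. Throughout,
\[
 N=\binom nj,\qquad m=\binom kj-1,\qquad d=\binom{n-j}{k-j},\qquad p_0=\frac1{md}.
\]

The case $j=1$ is well understood. For graphs, asymptotic normality is due to
Stepanov~\cite{St} when $p/p_0>1$ is constant, and to Pittel and
Wormald~\cite{PW} in the whole supercritical regime. For $k\ge3$, Karo\'nski and
{\L}uczak~\cite{KL} treated $p$ very close to the window, and Behrisch,
Coja-Oghlan and Kang~\cite{BCK1,BCK2} treated constant $p/p_0>1$. Bollob\'as and
Riordan~\cite{BR} then proved asymptotic normality whenever $p=(1+\eps)p_0$ with
$\eps$ bounded and $\eps^3n\to\infty$. They later added bivariate and local limit
theorems~\cite{BRlocal,BRmart}.

The case $j\ge2$ is mentioned in~\cite{BR} and set aside, with the suggestion
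that the threshold is asymptotic to $p_0$. Cooley, Kang and Person~\cite{CKP}
confirmed this. Laws of large numbers for constant $p/p_0>1$ are given by Lu
and Peng~\cite{LP} and, for $k=3$, by Dhara and Kang~\cite{DK}. The strongest
result near the threshold is that of Cooley, Kang and Koch~\cite{CKK1,CKK2}.
With $\hat p=1/(m\binom n{k-j})$ and $p=(1+\eps)\hat p$, they showed that
\begin{equation}\label{lln}
 L_1=(1+\op(1))\,2\eps N/m\qquad\text{and}\qquad L_2=\op(\eps N)
\end{equation}
if $\eps\to0$, $\eps^3n^j\to\infty$ and $\eps^2n^{1-\delta}\to\infty$ for some fixed
$\delta>0$. (Here $\op$ and $\Op$ denote convergence to zero and boundedness in
probability.) In~\cite{CKK2} they conjecture that the last condition can be
dropped, and ask for the limiting distribution of $L_1$. To our knowledge this
distribution has not been found for any $j\ge2$.

To reach the window we need an accurate critical point. Let $\chi(p)$ be the
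expected size of the $j$-component of a given $j$-set. Following Borgs, Chayes,
van der Hofstad, Slade and Spencer~\cite{BCHSS}, define $\pc$ by
\[
 \chi(\pc)=c_0N^{1/3},
\]
where $c_0=c_0(k)>0$ is a sufficiently small constant.

For $\la>1$, let $\bp$ be the Galton--Watson process with offspring
distribution $m\Po(\la/m)$. Its survival probability $\rho$ and its dual parameter
$\las<1$ satisfy
\[
 1-\rho=e^{-(\la-\las)/m},\qquad \las=\la(1-\rho)^m.
\]
Set
\begin{equation}\label{sigma}
 \xi=\E\bigl(|\bp|1_{\{|\bp|<\infty\}}\bigr)=\frac{1-\rho}{1-\las},\qquad
 \sigma^2=\bigl(\xi+(\la-1)\xi^2\bigr)N.
\end{equation}
For $j=1$ this is the variance in~\cite{BR}. If $\eps=\la-1\to0$, then
$\rho\sim2\eps/m$ and $\sigma^2\sim2N/\eps$. If $\la\to\infty$, then
$\sigma^2\sim Ne^{-\la/m}$.

\begin{theorem}\label{main}
Let $1\le j<k$ be fixed, and let $p=\la\pc$, where $\la=\la(n)>1$. Then
\[
 \frac{L_1-\E L_1}{\sigma}\dto N(0,1)
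\]
if and only if $(\la-1)^3N\to\infty$ and $\sigma\to\infty$. Under these conditions,
$\E L_1\sim\rho N$, $\Var L_1\sim\sigma^2$ and $L_2=\op(\rho N)$.
\end{theorem}

The condition $\sigma\to\infty$ is automatic for bounded $\la$. In general it says
that the expected number of $j$-sets lying in no edge tends to infinity.
Our second result locates $\pc$.

\begin{theorem}\label{crit}
We have $\pc/p_0=1+O(n^{-1}+N^{-1/3})$, and if $j\ge4$ then $\pc/p_0-1$ is positive
and of order $1/n$. If $\delta\le1$ and $\delta^3N\to\infty$, then
$\chi((1-\delta)\pc)\sim1/\delta$.
\end{theorem}

Since $\E L_1^2\le N\chi(p)$, the last statement gives $L_1=\Op(\sqrt{N/\delta})$
below the window, which therefore has relative width $N^{-1/3}$.
For $j\le3$ the points $p_0$ and $\hat p$ lie in the window, so either may replace
$\pc$ in Theorem~\ref{main}. In particular, \eqref{lln} holds in the full range
conjectured in~\cite{CKK2}. For $j\ge4$ the conjecture fails as stated: if
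$\eps=c/n$ with $c$ small, then $(1+\eps)\hat p$ is below the window and
$L_1=\op(\eps N)$. It becomes true when $\hat p$ is replaced by $\pc$. A similar
shift is known for Hamming graphs~\cite{FHHH}.

Unlike the theorem in~\cite{BR}, ours is centred at $\E L_1$, which we determine
only to first order. The shift just described shows that the branching process
with parameter $p/p_0$ cannot supply the centring in general. We do not
consider the limiting distribution inside the window.

\section{Proofs}

For $j\ge2$, the drift of the usual exploration depends on the arrangement of the
explored $j$-sets, and we cannot compute it with the precision used in~\cite{BR}.
Close to $\pc$ we work instead with the Doob martingale of the final size, whose
increments are needed only to first order. They are given by the expected
component size outside the giant component. We find this by a second
exploration, which reveals a whole subcritical component in each step. Further
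from $\pc$ the problem is local, and Stein's method applies.

Several ingredients are borrowed. Tree-graph and differential inequalities
come from Aizenman and Newman~\cite{AN}, and the use of mixing to bound connection
probabilities from van der Hofstad and Nachmias~\cite{HN}. Subcritical
components serve as building blocks in, for example, \cite{BBN}. The analysis of
the walk in Lemma~\ref{structure} is modelled on~\cite{BR,NP}, and
Lemma~\ref{sparse} plays the role of the bounded degree lemma of~\cite{CKP}.
Stein's method was applied to the case $j=1$ in~\cite{BCK1}, and the sprinkling in
Lemma~\ref{unique} adapts that of Ajtai, Koml\'os and Szemer\'edi~\cite{AKS}.

\subsection{Notation}

Call the $j$-sets \emph{sites}, and let $V$ be the set of sites. From now on an
\emph{edge} is any $k$-set, regarded as a set of $m+1$ sites; it is \emph{open} if
it belongs to $H$. Each site lies in $d$ edges. We write $C(x)$ for the component
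of $x$, $C(Y)$ for $\bigcup_{y\in Y}C(y)$, and $x\con y$ if $y\in C(x)$. A subscript
$F\subset V$, as in $C_F(x)$, means that all edges meeting $F$ have been deleted.
We assume that $n$ is large. A bound containing the exponent $D$ holds for every
fixed $D$, with an implicit constant depending on $D$.

For $x\ne y$ let $mdP(x,y)$ be the number of edges containing $x$ and $y$, and put
$P(x,x)=0$. Then $P$ is a symmetric stochastic matrix with entries $O(1/n)$.
Write $P(x,F)=\sum_{y\in F}P(x,y)$. The number of edges containing $x$ and another
site of $F$ lies between $dP(x,F)$ and $mdP(x,F)$.

\begin{lemma}\label{mix}
There is a constant $\gamma<1$ such that $P^i(x,y)=1/N+O(\gamma^i/n)$, uniformly in
$x$, $y$ and $i\ge1$.
\end{lemma}
\begin{proof}
Suppose that $x'$ is the image of $x$ under a transposition of two vertices. Couple
the $P$-walks from $x$ and $x'$ by this transposition until they meet. They meet as
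soon as the first walk contains neither vertex, which happens in each step with
probability at least $(1-O(1/n))/m\ge1/(2m)$. Any two sites are at most $j$
transpositions apart, so $\sum_v|P^{i-1}(x,v)-1/N|\le2j\gamma^{i-1}$ with
$\gamma=1-1/(2m)$. Multiply by $P(v,y)=O(1/n)$ and sum over $v$.
\end{proof}

Fix $\ell=\Theta(\log n)$ such that $|NP^\ell(x,y)-1|\le1/n$ for all $x$ and $y$.

\subsection{Expected component sizes}

In this subsection each edge $e$ is open independently with its own probability
$p_e\le\mu/(md)$, where $\mu\le1+1/\ell$. Let $\tau(x,y)=\Pr(x\con y)$ and
$\chi(x)=\E|C(x)|$, and let $\cm$ and $\cb$ be the maximum and the average of
$\chi(x)$. Put $M(x,y)=\sum_{e\ni x,y}p_e$ for $x\ne y$ and $M(x,x)=0$, so that
$M\le\mu P$ entrywise. Finally, set
\[
 \nabla_r=1/n+(\ell+\cm)^r/N.
\]
We use the BK inequality~\cite{BK}: the probability that increasing events are
witnessed by disjoint sets of open edges is at most the product of their
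probabilities.

\begin{lemma}\label{sus}
For all sites $x,y$, sets $Y\subset V$ and edges $e$,
\begin{align}
 \tau(x,y)&\le\sum_{0\le i<\ell}\mu^iP^i(x,y)+(1+1/n)\mu^\ell\chi(y)/N,\label{tau}\\
 \E|C(Y)|&=\sum_{y\in Y}\chi(y)+O(|Y|^2\cm\nabla_2),\label{union}\\
 \chi(x)&=1+(M\chi)(x)+O(\cm\nabla_2),\label{rec}\\
 N\frac{\partial\cb}{\partial p_e}&=\sum_{x,y\in e,\ x\ne y}\chi(x)\chi(y)+O(\cm^2\nabla_3).\label{der}
\end{align}
\end{lemma}
\begin{proof}
Considering the first edge of a path gives $\tau\le I+\mu P\tau$. Iterating $\ell$
times gives \eqref{tau}.

It follows that, for $r\in\{2,3\}$, \emph{any matrix product of at most $r$ factors
$\tau$ and one or two factors $M$ has entries $O(\nabla_r)$}. Indeed, substitute
\eqref{tau} and $M\le\mu P$, and expand. The terms using the last part of
\eqref{tau} contribute $O((\ell+\cm)^r/N)$. The rest have the form
$\sum_{i\ge1}c_iP^i$ with $c_i=O(i^2)$ and $\sum c_i=O(\ell^r)$, and
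Lemma~\ref{mix} applies.

Suppose that $x\con w$ and $x\con v$, where $w\ne x$, and take a shortest open path
from $x$ to $w$. Then $v$ is joined, without using the edges of this path, to a site
in one of them. Summing over that edge, that site and $v$, the BK inequality gives
\begin{equation}\label{three}
 \E\bigl(|C(x)|1_{\{x\con w\}}\bigr)\le(m+1)\cm\,(\tau M\tau)(x,w)=O(\cm\nabla_2).
\end{equation}
Similarly, considering the first edge of a path that meets a set $F$, we have
\begin{equation}\label{del}
 0\le\chi(y)-\chi_F(y)\le m\cm\sum_{w\in F}(\tau M)(y,w)\qquad(y\notin F).
\end{equation}
Now \eqref{union} follows from \eqref{three} and
\[
 0\le\sum_{y\in Y}|C(y)|-|C(Y)|\le\sum_{y,y'\in Y,\ y\ne y'}|C(y)|1_{\{y\con y'\}}.
\]

For \eqref{rec}, let $Y$ be the set of other sites in the open edges containing $x$.
Then $|C(x)|=1+|C_{\{x\}}(Y)|$, $\E|Y|^2=O(1)$ and
$\Pr(y\in Y)=(1+O(1/n))M(x,y)$. Condition on $Y$, and apply \eqref{union} and
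\eqref{del}.

For \eqref{der}, note that $N\cb=\E\sum_C|C|^2$, the sum being over components. Its
derivative in $p_e$ is the expectation, with $e$ closed, of $\sum|C||C'|$ over
ordered pairs of distinct components meeting $e$. Closing $e$ changes each
$\chi(x)$ by $O(p_e\cm)=O(\cm/n)$, so we may assume that $p_e=0$. Replace the sum by
\[
 \sum_{x,y\in e}|C(x)||C(y)|1_{\{x\ncon y\}}.
\]
This overcounts only through terms in which one of the two components, say $C(x)$,
contains a second site of $e$. By conditioning on $C(x)$ and using \eqref{three},
the expected error is $O(\cm^2\nabla_2)$. Conditioning on $C(x)$ again,
\[
 \E\bigl(|C(x)||C(y)|1_{\{x\ncon y\}}\bigr)=\E\bigl(|C(x)|1_{\{x\ncon y\}}\chi_{C(x)}(y)\bigr).
\]
For $x\ne y$ this is at most $\chi(x)\chi(y)$. By \eqref{three} and \eqref{del} it
falls short by $O(\cm^2)$ times the $(x,y)$ entry of
$\tau M\tau+M\tau+\tau M\tau M\tau$, and this entry is $O(\nabla_3)$.
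\end{proof}

We also need a weighted tree-graph inequality. Write $f(B)=\sum_{y\in B}f(y)$.

\begin{lemma}\label{tree}
Let $f:V\to[0,\infty)$ and $u=\max_v\E f(C(v))$. For each fixed integer $r\ge1$ we have
$\E f(C(x))^r=O(u^r\cm^{r-1})$. In particular, $\E|C(x)|^r=O(\cm^{2r-1})$.
\end{lemma}
\begin{proof}
We use induction on $r$, the case $r=1$ being trivial. Expand the $r$th power as a
sum over $y_1,\ldots,y_r\in C(x)$, and let $w$ be the last common ancestor of the $y_i$
in a breadth-first search tree rooted at $x$. Partition the indices into blocks:
each $i$ with $y_i=w$ is a block by itself, and the others are grouped by the child
of $w$ from which $y_i$ descends. There are at least two blocks.

The following are witnessed by disjoint sets of edges: the connection $x\con w$; the
at most $r$ edges leading from $w$ to the relevant children; and, for each such child,
its connection to the sites of its block. Apply the BK inequality and sum. The site
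$w$ contributes a factor $\cm$, and the edges and children contribute $O(1)$. A block
of size $b$ contributes $O(u^b\cm^{b-1})$, by induction or because $f(w)\le u$. The
product is $O(u^r\cm^{r-1})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{crit}]
Let every $p_e$ equal $\mu/(md)$, and put $u(\mu)=1/\chi$ and $\muc=md\pc$. Summing
\eqref{der} over the $Nd/(m+1)$ edges gives
\[
 u'(\mu)=-1+O\bigl(1/n+\ell^3/N+\chi^3/N\bigr)
\]
for $\mu\le1+1/\ell$. Choose $c_0$ so small that $u'\le-1/2$ for
$\mu\le\mu_1=\min\{\muc,1+1/\ell\}$. Then
$\int_0^{\mu_1}\chi^3\,\mathrm d\mu\le u(\mu_1)^{-2}\le N^{2/3}$, so for $\mu\le\mu_1$,
\begin{equation}\label{u}
 u(\mu)-u(\mu_1)=(\mu_1-\mu)\bigl(1+O(1/n)\bigr)+O(N^{-1/3}).
\end{equation}
Taking $\mu=0$ shows that $\mu_1\le1+O(1/n+N^{-1/3})<1+1/\ell$. Hence $\mu_1=\muc$
and $u(\mu_1)=O(N^{-1/3})$. Now \eqref{u} gives both $\muc=1+O(1/n+N^{-1/3})$ and
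the last assertion.

Let $j\ge4$ and $p=\pc$. If $k=j+1$, then $d=n-j$, and the expected number of open
paths of length $i\ge1$ from a site is at most $\muc(\muc(1-1/d))^{i-1}$. If
$k\ge j+2$, then the exploration of $C(x)$ is dominated by a branching process with
mean offspring
\[
 \sum_y\bigl(1-(1-p)^{mdP(x,y)}\bigr)\le\muc-\Omega(1/n),
\]
since $\Theta(n)$ sites $y$ have $P(x,y)=\Theta(1/n)$ and $mdP(x,y)\ge2$. In either
case $\chi(\pc)=c_0N^{1/3}$ forces $\muc\ge1+\Omega(1/n)-O(N^{-1/3})$, and
$N^{-1/3}=o(1/n)$.
\end{proof}

\subsection{Close to the critical point}\label{near}

In this subsection $p=(1+\eps)\pc$, where
\[
 \La=\eps^3N\to\infty\qquad\text{and}\qquad\eps\le n^{-a}
\]
for a constant $0<a\le1/3$. Put $q=(1-\eps)\pc$. By Theorem~\ref{crit}, any edge
probability between $q$ and $p$ has $\mu=1+O(n^{-a})$, so $\mu^\ell\sim1$. Let
$\beta=n^{-a/4}$, and call $E\subset V$ \emph{sparse} if $P(v,E)\le\beta$ for every
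site $v$. The effect of deleting a sparse set depends, to first order, only on its size.

\begin{lemma}\label{deplete}
Let $E$ be sparse, with $|E|=s\eps N/m$ and $0\le s\le4$. Uniformly in $E$ and in
$x\notin E$, we have $\eps\chi_E(x)\sim1/(1+s)$ at edge probability $q$. If $s\ge3/2$,
then $\eps\chi_E(x)\sim1/(s-1)$ at edge probability $p$.
\end{lemma}
\begin{proof}
For $q\le\tilde p\le p$ and $0\le t\le1$, let $p_e=t\tilde p$ if $e$ meets $E$, and
$p_e=\tilde p$ otherwise. Suppose for the moment that $\eps/4\le1/\cb\le6\eps$. We
claim that
\begin{equation}\label{flat}
 \chi(x)=(1+o(1))\cb\quad(x\notin E),\qquad\chi(x)=(t+o(1))\cb\quad(x\in E).
\end{equation}
Summing \eqref{tau} over $y$ gives $\cm\sim\cb$. Hence $\nabla_3=o(1)$ and
$\ell\nabla_2=o(1)$, and iterating \eqref{rec} gives $\chi\ge M^\ell\chi-o(\cb)$.
A site outside $E$ lies in at least $(1-m\beta)d$ edges avoiding $E$. So for
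$x\notin E$, row $x$ of $M^\ell$ has sum at least $\mu^\ell(1-m\beta)^\ell=1-o(1)$, while
each of its entries is at most $(1+o(1))/N$. It follows that
$(M^\ell\chi)(x)\ge\cb-o(\cm)$, which proves the first part of \eqref{flat}. The
second follows from the first, \eqref{rec} and $P(x,E)\le\beta$.

There are $(1+O(\beta))d|E|$ edges meeting $E$, and all but a fraction $O(\beta)$ of them
contain exactly one site of $E$. By \eqref{der} and \eqref{flat},
\[
 \frac{\partial}{\partial t}\frac1\cb=-\frac{|E|}N\bigl(m-1+2t+o(1)\bigr),
 \qquad\text{and at $t=0$,}\qquad
 \frac{\partial}{\partial\tilde p}\frac1\cb=-(1+o(1))md.
\]
Start at $\tilde p=q$, $t=1$, where $1/\cb\sim\eps$ by Theorem~\ref{crit}. Decreasing
$t$ to $0$ takes $1/\cb$ to $(1+s+o(1))\eps$. If $s\ge3/2$, increasing $\tilde p$ to $p$
then takes it to $(s-1+o(1))\eps$. By continuity our supposition holds along the whole
path, and \eqref{flat} completes the proof.
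\end{proof}

Independently of $H$, colour each site \emph{green} with probability $h=N^{-2/3}$.
Let $G$ be the set of green sites, and put
\[
 S=C(G),\qquad Z=|S|,\qquad t_0=N^{1/3}=\La^{1/3}/\eps.
\]
We shall use $Z$ as a substitute for $L_1$.

\begin{lemma}\label{sparse}
With probability $1-O(n^{-D})$, the set $S$ and all components of $H$ are sparse.
\end{lemma}
\begin{proof}
Let $K=n^a$, and let $U$ be the union of the components that meet $G$ or have more
than $K$ sites. Any set of at most $K$ sites is sparse, so it suffices to consider $U$.

Fix $v$ and a constant $r$, and sample $y_1,\ldots,y_r$ independently from
$P(v,\cdot)$. Explore their components in turn, one edge at a time. Stop the $i$th
exploration if it finds more than $K$ sites, a green site, or a site found in an
earlier exploration. If $y_i\in U$, then we stop for one of these reasons. Each
exploration is dominated by a branching process with offspring $m\Bin(d,p)$. This has
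mean $1+O(1/K)$ and variance $\Theta(1)$, so by the standard estimate for critical
processes it produces more than $K$ individuals with probability $O(K^{-1/2})$. Thus,
given the past, we stop with probability $O(K^{-1/2}+Kh+K^2/n)=O(n^{-a/2})$. Hence
\[
 \E P(v,U)^r=\Pr(y_1,\ldots,y_r\in U)=O(n^{-ar/2}),
\]
and $\Pr(P(v,U)>\beta)=O(n^{-ar/4})$. Take $r$ large and sum over $v$.
\end{proof}

\begin{lemma}\label{mart}
Let $(M_i)$ be a martingale with $M_0=0$. Suppose that, for each fixed integer
$r\ge2$, its increments have conditional $r$th absolute moments $O(\eps^{1-r})$. Then
with probability $1-O(\La^{-D})$ we have $|M_i|\le\La^{-1/12}(i+t_0)$ for all $i$.
\end{lemma}
\begin{proof}
For a martingale with increments $\Delta_i$, Burkholder's inequality~\cite{Bu} states that
\[
 \E\max_{i\le t}|M_i|^r\le C_r\,\E\Bigl(\sum_{i\le t}\E(\Delta_i^2\mid\cF_{i-1})\Bigr)^{r/2}
 +C_r\sum_{i\le t}\E|\Delta_i|^r.
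\]
For $t\ge1/\eps$ the right side is $O((t/\eps)^{r/2})$. So the maximum exceeds
$\La^{-1/12}t/2$ with probability $O(\La^{r/12}(\eps t)^{-r/2})$. Sum over
$t=t_0,2t_0,4t_0,\ldots$, with $r$ large.
\end{proof}

\begin{lemma}\label{structure}
There is a function $\eta=\eta(n)\to0$ such that, with probability $1-O(\La^{-D})$,
the set $S$ is sparse, $|Z-2\eps N/m|\le\eta\eps N$, and both $|Z-L_1|$ and $L_2$ are
$O(t_0/\eps)$.
\end{lemma}
\begin{proof}
Write $H$ as the union of independent random hypergraphs $H_k(n,q)$ and $H_k(n,p')$,
whose edges we call \emph{red} and \emph{blue}. Then $mdp'\sim2\eps$.

We explore $S$ in rounds, keeping disjoint sets $E$ of \emph{explored} and $A$ of
\emph{active} sites. Initially $E=\emptyset$ and $A=G$. In each round choose $x\in A$,
giving priority to \emph{reached} sites, meaning those in an open edge already found.
Reveal the red component $B$ of $x$ among the edges avoiding $E$, and then all blue edges
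that meet $B$ and avoid $E$. Move $B$ to $E$, and make the remaining sites of these blue
edges active. After each round, every open edge meeting $E$ lies in $E\cup A$, and no
edge avoiding $E$ has been tested. The process ends when $A=\emptyset$, and then $E=S$.

Let $E_i$ and $A_i$ be the sets after $i$ rounds, and put
\[
 s_i=m|E_i|/(\eps N),\qquad X_i=|A_i|-|G|,\qquad R=\eps^2N=\La^{2/3}t_0.
\]
Call a round \emph{regular} if, at its start, $E\cup A$ is sparse, $s\le4$ and
$0<|A|\le\eps^{3/2}N$. Consider a regular round, conditioning on the past.

By Lemmas~\ref{deplete} and~\ref{tree}, $\eps|B|$ has mean $1/(1+s)+o(1)$ and $r$th
moment $O(\eps^{1-r})$. The increment of $X$ is $\nu-|A\cap B|$, where $\nu$ is the
number of newly active sites. For the red edges avoiding $E$, \eqref{tau} gives
\[
 \sum_{y\in A}\tau(v,y)\le1_A(v)+O(\ell\beta+\eps^{-1}|A|/N)=1_A(v)+o(1)
\]
for every $v$. So $|A\cap B|$ has mean $1+o(1)$ and, by Lemma~\ref{tree}, $r$th moment
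$O(\eps^{1-r})$.

Given $B$, the variable $\nu$ is dominated by $m\Bin(d|B|,p')$, so its $r$th moment is
also $O(\eps^{1-r})$. By Lemma~\ref{sparse} and monotonicity, $B$ is sparse with
probability $1-O(n^{-D})$. In that case $(1-O(\beta))d|B|$ edges contain a site of $B$
and no other site of $E\cup A\cup B$, and each site outside $E\cup A\cup B$ lies in at
most $md\beta$ of them. Hence $\E(\nu\mid B)\sim2\eps|B|$. Altogether, the increment of
$X$ has mean $2/(1+s)-1+o(1)$.

Let $\iota$ be the number of regular rounds completed before regularity first fails. By
Lemmas~\ref{sparse} and~\ref{mart} and the Chernoff bound, the following hold with
probability $1-O(\La^{-D})$: the set $S$ is sparse, $t_0/2\le|G|\le2t_0$, and, uniformly in
$i\le\iota$,
\begin{equation}\label{walk}
 \frac{Rs_i}m=\eps|E_i|=\sum_{l<i}\frac1{1+s_l}+o(i+t_0),\qquad
 X_i=\frac{2Rs_i}m-i+o(i+t_0).
\end{equation}
We work on this event. Since $s_l\le4$ for $l<\iota$, we have $\iota=O(R)$. By
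Gronwall's inequality, the first relation gives $s_i+s_i^2/2=mi/R+o(1)$, and so
\begin{equation}\label{parabola}
 X_i=\bigl(s_i-s_i^2/2+o(1)\bigr)R/m.
\end{equation}
As $X_i\ge-|G|=-o(R)$, it follows that $s_i\le2+o(1)$ and $|A_i|=O(R)$ for all
$i\le\iota$. Thus regularity fails only because $A_\iota=\emptyset$, and $S=E_\iota$.

While $s_i\le1/2$, \eqref{walk} gives $X_i\ge i/3-o(i+t_0)$. Hence $\iota>t_0$ and,
using \eqref{parabola} as well, $X_i>0$ from time $t_0$ until $s_i\ge2-o(1)$. In
particular $s_\iota=2+o(1)$, as required.

At any time when no active site is reached, $E$ is a union of components and $A\subset G$,
so $X\le0$. Between consecutive such times we explore exactly one component. Let $i_0$ be
the last such time before $t_0$, and $i_1$ the first after $t_0$. Then
$|E_{i_0}|\le2t_0/\eps$ by \eqref{walk}, and $s_{i_1}=2+o(1)$. So
$E_{i_1}\setminus E_{i_0}$ is a component of size asymptotic to $2\eps N/m$.

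Finally, $i_1$ is a stopping time. Condition on any history up to $i_1$ in which
$|G|\le2t_0$, $E_{i_1}$ is sparse and $3/2\le s_{i_1}\le4$. The edges avoiding $E_{i_1}$ are
untested, and for them $\cm\le3/\eps$ by Lemma~\ref{deplete}. Reveal the components of
the remaining green sites one at a time. By Lemmas~\ref{tree} and~\ref{mart}, their total
size is at most $7t_0/\eps$ with probability $1-O(\La^{-D})$. Also, by Lemma~\ref{tree},
the expected number of components outside $E_{i_1}$ with more than $t_0/\eps$ sites is
\[
 O\bigl(N\eps^{1-2r}(\eps/t_0)^{r+1}\bigr)=O\bigl(\La^{1-(r+1)/3}\bigr)
\]
for every fixed $r$. Since $t_0/\eps=o(\eps N)$, the lemma follows.
\end{proof}

Call a set \emph{typical} if it is sparse and its size is within $\eta\eps N$ of
$2\eps N/m$. The next lemma controls the exceptional event.

\begin{lemma}\label{moments}
We have $\E Z^4=O((\eps N)^4)$, $\chi(p)=O(\eps^2N)$ and $\E(Z-L_1)^2=o(N/\eps)$.
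\end{lemma}
\begin{proof}
Lemma~\ref{structure}, with $a/2$ in place of $a$, applies to every sequence $\eps'$ with
$\eps\le\eps'\le n^{-a/2}$, and hence uniformly to all of them. Since $Z$ is increasing in
$p$, we get $\Pr(Z>3\eps'N)=O((\eps'^3N)^{-D})$. Apply this with $\eps'=\eps,2\eps,4\eps,\ldots$.
For the last value, $\eps'^3N\ge n^{3a/2}$, so the trivial bound $Z\le N$ suffices beyond
it. This gives the first assertion.

Next, let
\[
 Q=\E(Z\mid H)=\sum_C|C|\bigl(1-(1-h)^{|C|}\bigr)\ge\frac12\sum_C|C|\min\{1,h|C|\}.
\]
Then $L_1\le1/h+2Q$ and $\sum_C|C|^2\le2Q/h+4Q^2$. Since $1/h=o(\eps N)$ and
$\E Q^4\le\E Z^4$, we obtain $\E L_1^4=O((\eps N)^4)$ and $N\chi(p)=O((\eps N)^2)$.
By Lemma~\ref{structure} and the Cauchy--Schwarz inequality,
\[
 \E(Z-L_1)^2=O\bigl(t_0^2/\eps^2+(\eps N)^2\La^{-D}\bigr)=O(\La^{2/3}\eps^{-4}),
\]
whereas $N/\eps=\La\eps^{-4}$.
\end{proof}

\begin{proof}[Proof of the direct part of Theorem~\ref{main} when $\eps\le n^{-a}$]
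We explore $S$ again, now one site at a time, starting with $G$ active. In step $t\le Z$,
choose an active site $x_t$, and test the $d_t$ edges that contain $x_t$ and no previously
explored site. Let $\nu_t$ of them be open, and let $Y_t$ be the set of sites other than $x_t$
in these open edges. Then $x_t$ becomes explored and the sites of $Y_t$ become active. For
$Z<t\le N$ put $d_t=\nu_t=0$. Let $\cF_t$ be generated by $G$ and the first $t$ steps, and set
\[
 \Delta_t=\E(Z\mid\cF_t)-\E(Z\mid\cF_{t-1}).
\]

Condition on $\cF_{t-1}$, with $t\le Z$. Let $S_t$ be the value that $S$ would take if all
edges tested in step $t$ were closed. It is independent of the outcome of that step, and
$S\setminus S_t=C_{S_t}(Y_t\setminus S_t)$. Given $\cF_t$ and $S_t$, the edges avoiding $S_t$ are
still open independently with probability $p$. Writing
$\psi_t=\E(|S\setminus S_t|\mid\cF_t,S_t)$, we have
\begin{equation}\label{inc}
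 \Delta_t=\E(\psi_t\mid\cF_t)-\E(\psi_t\mid\cF_{t-1}).
\end{equation}

Suppose that $S_t$ is typical. Then $\eps\chi_{S_t}(y)=1+o(1)$ for all $y\notin S_t$, by
Lemma~\ref{deplete}. So $0\le\eps\psi_t\le2m\nu_t$ and, by \eqref{union},
\[
 \eps\psi_t=|Y_t\setminus S_t|+o(\nu_t^2).
\]
With probability $1-O(\beta+1/n)$, no open edge found in step $t$ contains a second site of
$S_t$, and no two share a second site. In this case $|Y_t\setminus S_t|=m\nu_t$. All moments of
$\nu_t$ are bounded, so given a typical $S_t$ the mean square of $\eps\psi_t-m\nu_t$ is $o(1)$.

If $S_t$ is not typical, then $\eps\psi_t\le\eps m\nu_t\chi(p)=O(\La\nu_t)$ by
Lemma~\ref{moments}. Moreover, the event $\nu_t=0$ is independent of $S_t$, has probability
bounded away from zero, and implies $S=S_t$. So, writing $\mathcal B$ for the event that $S$
is not typical, $S_t$ fails to be typical with probability $O(\Pr(\mathcal B\mid\cF_{t-1}))$.
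By \eqref{inc} and Jensen's inequality,
\[
 \E\Bigl(\bigl(\eps\Delta_t-m(\nu_t-pd_t)\bigr)^2\Bigm|\cF_{t-1}\Bigr)
 \le1_{\{t\le Z\}}\bigl(o(1)+O(\La^2)\Pr(\mathcal B\mid\cF_{t-1})\bigr).
\]
The event $\{t\le Z\}$ belongs to $\cF_{t-1}$, and
$\E(Z1_{\mathcal B})=O(\eps N\La^{-D})$ by Lemmas~\ref{structure} and~\ref{moments}. Martingale
differences are orthogonal, so summing over $t$ gives
\begin{equation}\label{approx}
 \eps\bigl(Z-\E(Z\mid G)\bigr)\approx m\sum_{t\le Z}(\nu_t-pd_t),
\end{equation}
where $\approx$ means that the difference has mean square $o(\eps N)$.

Add $d-d_t$ independent dummy tests in step $t$. This increases the $\nu_t$ to independent
$\Bin(d,p)$ variables $\nu_t^*$. Since $p(d-d_t)=O(P(x_t,S))$ for $t\le Z$,
\[
 \E\sum_{t\le Z}p(d-d_t)=O\bigl(\beta\,\E Z+\E(Z1_{\mathcal B})\bigr)=o(\eps N).
\]
Also $\E|Z-z|=o(\eps N)$, where $z=\lfloor2\eps N/m\rfloor$. Two more uses of orthogonality give
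\[
 \sum_{t\le Z}(\nu_t-pd_t)\approx\sum_{t\le Z}(\nu_t^*-pd)\approx\sum_{t\le z}(\nu_t^*-pd).
\]
By Lemma~\ref{moments}, $\eps Z\approx\eps L_1$. As $L_1$ is independent of $G$, this implies
$\eps\E(Z\mid G)\approx\eps\E L_1$. Thus \eqref{approx} becomes
\[
 \eps(L_1-\E L_1)\approx m\sum_{t\le z}(\nu_t^*-pd).
\]
The right side is a multiple of a centred binomial variable, and its variance is
asymptotic to $m^2zdp\sim2\eps N\to\infty$. Hence $L_1$ is asymptotically normal, with
$\Var L_1\sim2N/\eps\sim\sigma^2$. The assertions about $\E L_1$ and $L_2$ follow from
Lemmas~\ref{structure} and~\ref{moments}.
\end{proof}

\subsection{Away from the critical point}\label{far}

Now let $p=\la\pc$ and $\eps_0=\min\{\la-1,1\}$, and assume that $\eps_0=n^{-o(1)}$ and
$\sigma\to\infty$. Then $\la\le m\log N$, and $\mu=mdp=\la(1+O(n^{-1/3}))$. Put
\[
 K=\lceil(\eps_0^{-1}\log n)^6\rceil=n^{o(1)}.
\]
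Call a component \emph{small} if it has at most $K$ sites, and \emph{large} otherwise.
Let $\pi_s=\Pr(|\bp|=s)$, so $\pi_1=e^{-\la/m}\ge1/N$. We have $\rho=\Omega(\eps_0)$,
$\pi_1\le\xi=O(\pi_1/\eps_0)$ and
\begin{equation}\label{pis}
 \sum_{s\ge2}\pi_s=\pi_1(e^{\las/m}-1)=O(\la\pi_1^2).
\end{equation}
The Chernoff bound gives $\pi_s\le\exp(-\Omega(\eps_0^2s))$, so $\sum_{s>K}s\pi_s=O(n^{-D})$.

\begin{lemma}\label{local}
If $|F|\le K^2$, $x\notin F$ and $s\le K$, then
\[
 \Pr(|C_F(x)|=s)=(1+O(n^{-1/4}))\pi_s+O(n^{-1/2}\pi_1).
\]
\end{lemma}
\begin{proof}
Explore $C_F(x)$ one site at a time, as above. Call a step \emph{clean} if each open edge
found brings $m$ new sites, no two of these edges bringing the same site. While at most $K$
sites have been seen, all but a fraction $O(K^2/n)$ of the edges at the current site avoid
$F$ and the other seen sites. Each of them shares a second site with $O(d/n)$ others. So for
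$i\le K$, the step is clean and finds exactly $i$ edges with probability
\[
 \bigl(1+O(n^{-1/3+o(1)})\bigr)\Pr(\Po(\la/m)=i).
\]
Multiplying over $s$ steps gives the first term.

A given step is unclean with probability at most $n^{-1+o(1)}$. An unclean step finds an
edge, whereas the last step finds none, and a given step finds none with conditional
probability $O(\pi_1)$. A union bound over these two steps gives the second term.
\end{proof}

\begin{lemma}\label{unique}
With probability $1-O(n^{-D})$ there is exactly one large component.
\end{lemma}
\begin{proof}
Write $H=H'\cup H''$, where $H'$ and $H''$ are independent, $H'$ has edge probability
$(1+\eps_0/2)\pc$, and $H''$ has edge probability at least $\eps_0\pc/2$. Let $U$ be the
union of the large components of $H'$.

Fix $v$, and sample $r=\lceil\eps_0^{-1}\log^2n\rceil$ sites independently from $P(v,\cdot)$.
Reveal their components in $H'$ in turn. Lemma~\ref{local} applies also to $H'$, with the
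same $K$. So, given that the earlier components are small, the next is small with
probability at most $1-2c\eps_0$, for a constant $c>0$. Thus
$\E(1-P(v,U))^r\le(1-2c\eps_0)^r$. By Markov's inequality, with probability $1-O(n^{-D})$,
\begin{equation}\label{dense}
 P(v,U)\ge c\eps_0\qquad\text{for all }v.
\end{equation}
Fix such an $H'$. To generate $H''$, give each edge $m+2$ independent coins, one owned by
each of its sites and one spare. Each coin succeeds with probability $\Omega(\eps_0/d)$, and the
edge is open in $H''$ if any of its coins succeeds.

Consider a partition of the large components of $H'$ into two classes, the less numerous
having $g\ge1$ members. Let $U_1$ and $U_2$ be their unions. By \eqref{dense} we can partition
$V$ into sets $V_i\supset U_i$ such that $P(v,U_i)\ge c\eps_0/2$ for $v\in V_i\setminus U$. A
walk that goes from $V_1$ to $V_2$ in $\ell$ steps crosses in one of them, so
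\[
 \sum_{x\in V_1,\,y\in V_2}P(x,y)\ge\frac1\ell\sum_{x\in V_1,\,y\in V_2}P^\ell(x,y)\ge\frac{gK}{3\ell}.
\]
Call $v\in V_i$ \emph{attached} if $v\in U_i$, or if $v$ owns a successful coin on an edge
meeting $U_i$. These events are independent, and each has probability $\Omega(\eps_0^2)$.

Restrict the sum on the left first to attached $y$, and then to attached $x$. Each
restriction gives a sum of independent variables in $[0,1]$. By the Chernoff bound, the
final sum is $\Omega(\eps_0^4gK/\ell)$ except with probability $\exp(-\Omega(\eps_0^4gK/\ell))$.
Then $\Omega(d\eps_0^4gK/\ell)$ edges contain an attached site from each side, and a successful
spare coin on any of them joins $U_1$ to $U_2$. So $U_1$ and $U_2$ remain unconnected with
probability at most
\[
 \exp\bigl(-\Omega(\eps_0^5gK/\ell)\bigr)\le\exp\bigl(-\Omega(g\log^5n)\bigr).
\]
There are at most $N^g$ partitions for each $g$. Hence, with probability $1-O(n^{-D})$, the
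set $U$ lies in one component of $H$.

Any other large component of $H$ is a large component of the hypergraph formed by the open
edges avoiding $U$. Reveal that hypergraph. By \eqref{dense}, each of its large components is
linked to $U$ by $\Omega(\eps_0dK)$ edges. These are all closed in $H''$ with probability
$\exp(-\Omega(\eps_0^2K))$, and a union bound completes the proof.
\end{proof}

Let $W$ be the number of sites in small components. By Lemma~\ref{unique},
$\E(L_1-(N-W))^2=o(1)$, so it remains to study $W$. For $1\le|B|\le K$ put
$w(B)=|B|\Pr(B\text{ is a component})$. Sums over $B$ and $B'$ below range over such sets.

\begin{lemma}\label{variance}
We have $\Var W\sim\sigma^2$.
\end{lemma}
\begin{proof}
Let $\theta(x,y)=\sum_{B\ni x,y}w(B)$. By Lemma~\ref{local}, the common value $\xi_n$ of the
$\theta(x,x)$ satisfies $\xi_n\sim\xi$. Also $\sum_y\theta(x,y)\le K\xi_n$. For $y\ne x$, each step
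of an exploration from $x$ finds $y$ with probability $O(\mu/n)$, so
$\theta(x,y)\le n^{-1+o(1)}$. Write $\zeta$ for any quantity of absolute value at most
$\xi_nn^{-1+o(1)}$.

Let $e(B,B')$ be the number of edges meeting both $B$ and $B'$. Then
\[
 \Var W=\sum_B|B|w(B)-\sum_{B\cap B'\ne\emptyset}w(B)w(B')
 +\sum_{B\cap B'=\emptyset}w(B)w(B')\bigl((1-p)^{-e(B,B')}-1\bigr).
\]
The first sum is $N\xi_n$. In the second, weighting each term by $|B\cap B'|$ gives $N\xi_n^2$,
and changes the sum by at most $\sum_{x\ne y}\theta(x,y)^2=N\zeta$.

In the third sum $pe(B,B')=O(\mu K^2/n)$, so the last factor is
$(1+O(n^{-1+o(1)}))pe(B,B')$. For a fixed edge $e$, the sum of $w(B)w(B')$ over disjoint sets
both meeting $e$ is
\[
 \sum_{x,y\in e,\ x\ne y}\ \sum_{B\ni x,\ B'\ni y}w(B)w(B')+\zeta=m(m+1)\xi_n^2+\zeta.
\]
Indeed, the error comes from sets containing two sites of $e$ and from intersecting pairs.
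These contribute $O(\xi_n\theta(x,y))$ and $O(\sum_v\theta(x,v)\theta(y,v))$, respectively, for
pairs $x\ne y$ in $e$. Summing over $e$, the third sum is $N\mu\xi_n^2+N\zeta$. Therefore
\[
 \Var W=N\bigl(\xi_n+(\mu-1)\xi_n^2+\zeta\bigr)\sim\sigma^2.\qedhere
\]
\end{proof}

\begin{proof}[Proof of the direct part of Theorem~\ref{main} when $\eps_0=n^{-o(1)}$]
Lemmas~\ref{local}--\ref{variance} give the assertions about $\E L_1$, $\Var L_1$ and $L_2$. For
normality we use the size-bias form of Stein's method, due to Goldstein and
Rinott~\cite{GR}; see \cite[Theorem 3.20]{Ross}. Suppose that $W\ge0$, and that $W^*$, defined on
the same space, satisfies $\E(Wf(W))=\E W\,\E f(W^*)$ for all bounded $f$. Then the Wasserstein
distance between the standardized $W$ and $N(0,1)$ is at most
\begin{equation}\label{stein}
 \frac{\E W}{\Var W}\left(\sqrt{\Var\,\E(W^*-W\mid W)}+\frac{\E(W^*-W)^2}{\sqrt{\Var W}}\right).
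\end{equation}
Here $\E W\le N\xi_n=O(\Var W)$, so it suffices to show that both terms in the bracket tend to zero.

Independently of $H$, choose a set $B$ with probability $w(B)/\E W$. Delete the edges meeting
$B$, and let $W^*$ be $|B|$ plus the number of sites outside $B$ in small components. Conditioning
on a set being a component leaves the edges avoiding it unaffected, so $W^*$ has the required
distribution.

Let $\Phi=\E(W^*-W\mid H)$, and consider switching one edge $e$ from closed to open. This changes
each of $W$ and $W^*$ by at most $(m+1)K$. With $e$ closed, take for each $x\in e$ its component if
this is small, and otherwise a connected sub-hypergraph containing $x$ with between $K+1$ and $K+m$
sites. If $B$ misses the $O(K)$ sites so obtained, then $W$ and $W^*$ change by the same amount. By
symmetry each site lies in $B$ with probability at most $K/N$, so $\Phi$ changes by $O(K^3/N)$. The
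Efron--Stein inequality now gives
\[
 \Var\,\E(W^*-W\mid W)\le\Var\Phi=O\bigl(Ndp\,K^6/N^2\bigr)=o(1).
\]

For the second term, let $J$ be the number of open edges that meet both $B$ and a small component of
the hypergraph left on $V\setminus B$. Then $0\le W^*-W\le|B|+mKJ$. Given $B$ and the edges avoiding
it, $J$ is binomial with mean at most $K\mu$. By Lemma~\ref{local}, $\E J=O(K\mu\pi_1)$, and so
$\E J^2\le n^{o(1)}\pi_1$. By Lemma~\ref{local} and \eqref{pis},
\[
 \Pr(|B|>1)=\frac{\Pr(1<|C(x)|\le K)}{\Pr(|C(x)|\le K)}=O(\la\pi_1+Kn^{-1/2}).
\]
Hence $\E(W^*-W)^2\le O(1)+n^{o(1)}\pi_1$. Since $\sigma\to\infty$ and $\sigma^2\ge N\pi_1$, this is
$o(\sigma)$. Thus \eqref{stein} tends to zero.
\end{proof}

\begin{proof}[Completion of the proof of Theorem~\ref{main}]
Suppose that $(\la-1)^3N\to\infty$ and $\sigma\to\infty$. Every subsequence has a further subsequence
on which either $\la-1\le n^{-a}$ for a constant $a>0$, or $\eps_0=n^{-o(1)}$. So
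Sections~\ref{near} and~\ref{far} together prove the direct part.

Conversely, suppose that the stated convergence holds. Then $\sigma\to\infty$, because $L_1$ is
integer-valued. If $(\la-1)^3N$ were bounded along a subsequence, then on it
$\sigma=\Omega(N^{2/3})$. By monotonicity and the direct part, $\E L_1=O(\omega N^{2/3})$ for every
$\omega\to\infty$, and hence $\E L_1=O(N^{2/3})$. As $L_1\ge0$, the variable $(L_1-\E L_1)/\sigma$
would be bounded below by a constant, which is impossible.
\end{proof}

\end{document}
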